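\documentclass{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\DeclareMathOperator{\per}{per}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Hom}{Hom}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\SL}{SL_2(\mathbb C)}
\newcommand{\D}{\mathcal D}
\newcommand{\M}{\mathcal M}
\newcommand{\cH}{\mathcal H}

\begin{document}
\title[Exact and effective Makanin--Razborov diagrams]{Word Equations: Exact and Effective Makanin--Razborov Diagrams}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Sela associated a Makanin--Razborov diagram with every variety over a free semigroup. His construction uses compactness. It is neither effective nor canonical, and it does not say which of the homomorphisms that pass through the diagram are solutions. We construct a diagram of singly exponential size, computable in polynomial space, whose arrows are positive epimorphisms and whose paths give exactly the solutions.

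From it we obtain, for every pair with $r$ generators, finitely many resolutions by limit groups that depend only on the isomorphism type of the pair. They use only automorphisms and proper quotients, have at most $3r-2$ levels, and admit generic sequences.
\end{abstract}
\maketitle

\section{Introduction}

Makanin proved that it is decidable whether a system of equations has a solution in a free semigroup \cite{Ma1} or in a free group \cite{Ma2}. For free groups, Razborov \cite{Ra} went on to describe all the solutions by a finite diagram, in which a solution is a composition of automorphisms, quotient maps and a final substitution. Kharlampovich and Myasnikov \cite{KM} and Sela \cite{Se1} recast this description in terms of limit groups, that is, finitely generated fully residually free groups.

For free semigroups, two kinds of description are known. The first is algorithmic. Plandowski showed that satisfiability can be decided in polynomial space, and encoded all the solutions in a finite graph \cite{Pl1,Pl2}. Je\.z's recompression method \cite{Je,DJP} led to the theorem of Ciobanu, Diekert and Elder that solution sets are EDT0L languages \cite{CDE}. The arrows of these graphs act on auxiliary alphabets, and are not quotient maps between groups that are associated with the system.

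The second is Sela's Makanin--Razborov diagram \cite[Theorem 9.10]{Se2}. It consists of finitely many sequences of limit quotients, called resolutions. Every solution factors through one of them, and each of them has a generic sequence of solutions. Finiteness comes from a compactness argument, which gives no algorithm, no bound and no canonical choice. The quotients need not be proper. Besides automorphisms, one has to use generalized Dehn twists and to lower exponents inside Levitt components. Moreover, modular automorphisms do not preserve positivity, so the diagram does not parametrize the variety. In the single ended case, Sela later obtained a canonical diagram by minimizing a complexity \cite{Se3}.

\medskip
Let $FS_k\subset F_k$ be the free semigroup and the free group on $k\ge2$ letters. A \emph{pair} $(S,G)$ is a group $G$ with a finitely generated subsemigroup $S$ that generates it. A \emph{pair homomorphism} is a homomorphism $G\to F_k$ that maps $S$ into $FS_k$. The solutions of a system $u_j=v_j$ in unknowns $s_1,\dots,s_r$ are the pair homomorphisms of
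\[
G=\langle s_1,\dots,s_r\mid u_1=v_1,\ u_2=v_2,\ \dots\rangle ,
\]
where $S$ is generated by the $s_i$.

We show that the two kinds of description can be had at once. From a presentation we compute, in polynomial space, a finite graph of singly exponential size. Its vertices carry groups with positive cones, its arrows carry epimorphisms that preserve the cones, and its paths give precisely the pair homomorphisms (Theorem \ref{diagram}). We deduce that every pair has a canonical finite collection of resolutions
\[
G\xrightarrow{\eta_0}L_1\xrightarrow{\eta_1}\cdots\xrightarrow{\eta_{t-1}}L_t=\pi_1(\Theta),\qquad t\le 3r-2 ,
\]
with the following properties (Theorem \ref{main}). The $L_i$ are limit groups, $\eta_1,\dots,\eta_{t-1}$ are proper quotient maps, and $\Theta$ is a directed graph. The pair homomorphisms are \emph{exactly} the compositions
\[
\theta\,\mu_t\,\eta_{t-1}\,\mu_{t-1}\cdots\eta_1\,\mu_1\,\eta_0 ,
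\]
where $\theta$ substitutes arbitrary positive words for the edges of $\Theta$, and $\mu_i$ runs over a rational subset of $\Aut(L_i)$. Every resolution has a generic sequence. No assumption is made on free products, abelian subgroups or periodicity.

One feature of Sela's theorem is not reproduced. We specify automorphisms by finite automata, and not by abelian decompositions that are read from limit trees. Proposition \ref{modular} shows that at freely indecomposable levels they can still be taken to be modular. Also, ``canonical'' means here that the collection depends only on the isomorphism type of the pair. We do not characterize it by minimality, as is done in \cite{Se3}.

The proof uses neither real trees nor Makanin's algorithm. Given a solution, we fold the two sides of each equation together, in the sense of Stallings \cite{St}, and everything depends on the order of the folds. At scale $R$ we leave unfolded only suffixes that have a period at most $R$. Such a suffix crosses each edge of the folded graph at most twice, so the equations stay short. Working scale by scale, and treating a periodic stretch as a unit, are ideas from recompression. Trimming all bands simultaneously goes back to Gaboriau, Levitt and Paulin \cite{GLP}. Our treatment of periodic stretches is related to Razborov's periodic structures and to the positive bases of \cite[Theorems 4.1 and 7.1]{Se2}.

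Section 2 introduces the objects that label the diagram. In Section 3 we pass from one scale to the next when there are no long periodic suffixes, and in Section 4 we remove this assumption. Section 5 constructs the diagram, Section 6 associates limit groups with it, and Section 7 constructs the resolutions.

\section{Complexes and positive maps}

For a finitely generated group $G$, let $\overline G$ be its quotient by the intersection of the kernels of all representations in $\SL$. Every homomorphism from $G$ to $F_k$ or to $\Z/6$ factors through $\overline G$. An epimorphism $G\to G'$ induces an epimorphism $\overline G\to\overline{G'}$.

\begin{definition}
A \emph{complex} $K$ is a finite connected directed graph with a base vertex and a finite list of closed paths, called \emph{relators}. Paths may cross edges backwards, and those that do not are \emph{directed}. Homotopies are taken in the 2-complex that is obtained by attaching discs along the relators. We set $G(K)=\overline{\pi_1(K)}$.

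A \emph{labelling} $h$ assigns an element of $FS_k$ to each edge, so that every relator has trivial label in $F_k$. We also write $h$ for the induced homomorphism $G(K)\to F_k$.
\end{definition}

A presentation with generators $s_1,\dots,s_r$ and arbitrary group relators defines a complex $K_0$ whose graph is a rose. Its labellings are the pair homomorphisms. Until the end of Section 5 we fix such a presentation. Its \emph{length} $n$ is $r$ plus the total length of the relators.

\begin{definition}
A \emph{positive map} $f:K\to K'$ sends vertices to vertices, preserving the base vertex, and sends edges to possibly trivial directed paths, compatibly with endpoints. We require that no nonempty directed closed path is sent to a trivial path, and that $f$ induces an epimorphism $G(K)\to G(K')$.

A \emph{section} of $f$ consists of a spanning tree of $K'$ and, for each of the associated generators of $G(K')$, a closed path in $K$ that is mapped to it.
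\end{definition}

We encode paths by straight-line programs. These are lists in which each entry is an edge, the inverse of an edge, or the product of two earlier entries. An integer, path, complex, map or section is \emph{small} if it can be encoded in polynomially many bits in $n$. The polynomials never depend on a labelling. Small powers of small paths are small, by repeated squaring.

A \emph{move} $(K,h)\to(K',h')$ between small labelled complexes is a small positive map $f$, with a small section, such that $h=h'\circ f$ on $G(K)$. The labels themselves need not be small.

Subdividing edges is a move. So is undoing a subdivision: we send the first piece of each edge to the whole edge, and the other pieces to trivial paths. All our other moves are of the following kind.

\begin{definition}
A small map $f:K\to K'$ of small labelled complexes is \emph{elementary} if it is onto on vertices, sends each edge to a directed path with the same label, sends relators to null-homotopic paths, and satisfies:
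\begin{itemize}
\item[(a)] every edge of $K'$ is homotopic, relative to its ends, to the image of a small path;
\item[(b)] any two vertices with the same image are joined by a small path whose image is null-homotopic.
\end{itemize}
\end{definition}

\begin{lemma}\label{glue}
An elementary map that preserves base vertices is a move.

Let $f:Y\to Y'$ be elementary. Suppose that $K$ is obtained from $Y$ by adding vertices and edges, identifying vertices, and adding relators. Let $K'$ be obtained from $Y'$ by the corresponding operations, using the images of the added relators. If $K$ and $K'$ are small, then the induced map $K\to K'$ is elementary.
\end{lemma}

\begin{proof}
To lift a generator of $\pi_1(K')$, lift its edges by (a) and fill the gaps by (b). This gives surjectivity and a small section.

In the second statement, (a) is inherited. Two vertices of $K$ with the same image are linked by a chain of polynomially many pairs of vertices of $Y$, where each pair has a single image in $Y'$. Concatenating the corresponding paths gives (b).
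\end{proof}

\section{Folding a solution scale by scale}

This section and the next one prove the following.

\begin{proposition}\label{key}
For every labelling $h$ of $K_0$ there is a finite sequence of moves from $(K_0,h)$ to a labelled complex with no relators.
\end{proposition}

Fix $h$, and subdivide the petals of the rose so that every edge carries one letter. We call these edges \emph{positions}. For a position $e$, let $w(e)$ be the word that is read from $e$ to the end of its petal.

We will work with quotients of this subdivided rose. A \emph{fold} identifies two edges that carry the same letter and have a common initial vertex or a common terminal vertex. It does not increase the rank of the graph.

Given a quotient and a set of \emph{marked} vertices that includes the base vertex, we \emph{condense} it by erasing the unmarked vertices of valence 2. The quotient is strongly connected, so the resulting edges are directed paths. If the rank and the number of marked vertices are $O(n)$, then the condensed graph has $O(n)$ edges. Marking and unmarking vertices amount to making and undoing subdivisions.

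\begin{lemma}\label{bands}
There are at most $2n$ pairs $(P_b,Q_b)$, called \emph{bands}, of directed subpaths of petals with equal labels, with the following property. Let $\Gamma^1$ be obtained from the subdivided rose by identifying, for each $b$, the initial vertices of $P_b,Q_b$ and also their terminal vertices. Mark these vertices and take the relators $P_bQ_b^{-1}$. Then the condensed complex is reached from $(K_0,h)$ by moves.
\end{lemma}

\begin{proof}
The label of a relator $\rho$ of length $l$ is a product of $l$ blocks $h(s_i)^{\pm1}$. A free reduction to the empty word matches its letters in pairs, without crossings, and never matches two letters of one block. Hence the letters that are matched between two given blocks are consecutive in both blocks, and they define a band. The pairs of blocks that are joined by bands form an outerplanar graph, so there are at most $2l$ of them.

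Mark the ends of all the bands. We check that the quotient map is elementary. A band appears in $\rho$ as a subpath $P_b\beta Q_b^{-1}$ or $P_b^{-1}\beta Q_b$, where $\beta$ is a concatenation of shorter subpaths of the same kind. By induction, both $\beta$ and the whole subpath become closed and null-homotopic. These two paths join the two pairs of vertices that are identified for $b$, which gives (b). The relator $\rho$ is itself such a concatenation, so it becomes null-homotopic. Condition (a) is clear.
\end{proof}

The rank of $\Gamma^1$ is at most $5n$. An integer $p\ge1$ is a period of a word $u$ if $u_j=u_{j+p}$ whenever both letters exist. Let $\per(u)$ be the least period, and set it to be $0$ for the empty word. It does not increase when we pass to a subword.

For $R\ge0$ we write $e\approx_R e'$ if $e=e'$, or if $w(e)$ and $w(e')$ have a common prefix $v$ with $\per(v)>R$. This is an equivalence relation on positions, and $e\approx_Re'$ implies $e\approx_{R-1}e'$.

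\begin{lemma}\label{twice}
Suppose that a subpath of a petal has label $u$, where $\per(u)\le R$ or $|u|\le 2R+2$. Then it contains at most two positions from each class of $\approx_R$.
\end{lemma}

\begin{proof}
If two positions of one petal are at distance $d>0$, then any common prefix of their words has period $d$. So distinct equivalent positions of a petal are at distance greater than $R$. This settles the case $|u|\le2R+2$. It also shows that the last $R$ positions of the subpath are pairwise inequivalent.

Now let $1\le p=\per(u)\le R$, and let $e\ne e'$ be positions of the subpath that are not among the last $R$. The longest prefixes with period $p$ of $w(e)$ and of $w(e')$ end at the same place in the petal, so they have different lengths. If $w(e)$ and $w(e')$ had a common prefix $v$ with $\per(v)>R$, then both would be the longest prefix of $v$ with period $p$. Hence $e\not\approx_Re'$.
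\end{proof}

\begin{definition}
A \emph{state} is a graph $\Gamma$ that is obtained from $\Gamma^1$ by folds, together with terminal segments of $P_b$ and $Q_b$ of equal length for each $b$. These segments are called \emph{tails}. We require that the complementary initial segments have the same image in $\Gamma$.

The complex of a state is the condensation of $\Gamma$, with the ends of the tails marked, and with one relator for each band that equates its two tails. A state is \emph{$R$-coherent} if positions with the same image in $\Gamma$ are $\approx_R$-equivalent. It is an \emph{$R$-stage} if, in addition, the label of every tail has least period at most $R$.
\end{definition}

The complex of any state has $O(n)$ edges. By Lemma \ref{twice}, if the state is $R$-coherent, and each tail has least period at most $R$ or length at most $2R+2$, then each tail crosses each edge at most twice. In that case the complex has $O(n)$ relators of length $O(n)$. \emph{These bounds do not depend on the moves that led to the state.}

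For large $R$, the graph $\Gamma^1$ with the whole bands as tails is an $R$-stage. A $0$-stage has only empty tails, so it has no relators. It therefore suffices to pass from an $R$-stage to an $(R-1)$-stage. We call a tail \emph{long} if its least period is exactly $R$ and its length exceeds $2R$, and we first assume that there are no long tails.

\begin{lemma}\label{short}
Suppose that a state is $(R-1)$-coherent, that all its tails have least period at most $R$, and that none is long. Then finitely many moves lead to an $(R-1)$-stage.
\end{lemma}

\begin{proof}
Suppose that the tails of some band have least period $R$, and let $e,e'$ be their first positions. The label of the tails is a common prefix of $w(e)$ and $w(e')$, so $e\approx_{R-1}e'$. The images of $e$ and $e'$ have the same initial vertex. Fold them, if they are distinct, and shorten the two tails by one letter. The new state satisfies the same hypotheses, and its tails are shorter.

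All these states have small complexes, by Lemma \ref{twice} applied with $R-1$. Once the ends of the two edges are marked, the fold is an elementary map. We then unmark the vertices that are no longer needed.
\end{proof}

\section{Periodic parts}

Folding a long tail letter by letter may wind it many times around a circle, and then the complexes are no longer small. We will reach the same folded graph by a different route.

\begin{definition}
A labelled complex $Y$ is \emph{periodic} if every vertex $v$ has a \emph{phase} $z_v$, which is a primitive word of length $R$, such that $z_vh(e)=h(e)z_w$ for each edge $e$ from $v$ to $w$. Equivalently, $h(e)$ is a prefix of $z_v^\infty$ and $z_w$ is the corresponding rotation of $z_v$.
\end{definition}

Let $\lambda$ denote the signed length of the label of a path. The label of a closed path $\gamma$ at $v$ commutes with $z_v$, so it equals $z_v^{\lambda(\gamma)/R}$. In particular, $R$ divides $\lambda(\gamma)$, and the label is trivial if $\lambda(\gamma)=0$. Let $g\ge0$ generate the group of all the numbers $\lambda(\gamma)$.

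Subdivide $Y$ into letters. Edges with a common initial vertex, or a common terminal vertex, carry the same letter. Folding as long as possible therefore gives a directed arc or a directed circle. Folds are surjective on fundamental groups, so we get an arc if $g=0$, and a circle of length $g$ otherwise. Let $\overline Y$ be this graph, with the images of the vertices of $Y$ as its vertices and with no relators.

\begin{proposition}\label{periodic}
Let $Y$ be a periodic complex with $O(n)$ edges and $O(n)$ relators of length $O(n)$. The map $Y\to\overline Y$ is a composition of elementary maps between small complexes. In each of these complexes, the image of an edge $e$ of $Y$ with $\lambda(e)\le2R$ is a path with $O(n)$ edges.
\end{proposition}

Fix a base vertex $v_0$ and a spanning tree $T_0$. Let $\gamma_1,\dots,\gamma_l$ be the associated closed paths at $v_0$. They form a basis of $H=H_1(Y^{(1)};\Z)$, where $Y^{(1)}$ is the underlying graph. We use standard facts about integer matrices with small entries and polynomial dimensions \cite{Sc}: their minors are small, their integer kernels have small bases, and a linear system with small coefficients that has an integer solution has a small one.

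\begin{lemma}\label{cone}
Suppose that $g\ne0$. There are an integer $1\le d\le l$, a small integer $D>0$, classes $c_1,\dots,c_d\in H$ with small coordinates, and a function $\sigma$ from the edges of $Y$ to $\R^d_{\ge0}$ with the following properties. Extend $\sigma$ additively to paths, and put $\ell_i=\lambda(c_i)$.
\begin{enumerate}
\item All the $\ell_i$ are positive, and $\lambda(e)=\ell\cdot\sigma(e)$ for every edge $e$.
\item $\sigma(c_i)$ is the $i$-th standard basis vector, and $\sigma$ vanishes on the relators.
\item The vectors $D\sigma(\gamma_j)$ are small integer vectors.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $C\subset\Hom(H,\R)$ consist of the classes that vanish on the relators and are non-negative on every simple cycle $\gamma$ with $\lambda(\gamma)\ge0$. Here cycles need not be directed. The cone $C$ contains the class $[\lambda]\neq0$. It contains no line, since the simple cycles span $H$. Its defining conditions have coefficients of size $O(n)$, so its extreme rays have small integer generators. By Carath\'eodory's theorem,
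\[
[\lambda]=t_1\xi_1+\dots+t_d\xi_d,\qquad t_i>0,
\]
where the $\xi_i$ are linearly independent generators of this kind. Cramer's rule gives small $D>0$ and $c_j\in H$ with $\xi_i(c_j)=D\delta_{ij}$. Thus $\ell_i=Dt_i>0$.

For a spanning tree $T$ and a class $\xi$, let $\xi^T$ be the cochain that represents $\xi$ and vanishes on $T$. Its other values are values of $\xi$ on simple cycles. Hence $[\lambda]^T\ge0$ implies $\xi^T\ge0$ for all $\xi\in C$.

Consider the polyhedron of non-negative cochains that represent $[\lambda]$. Each of its vertices vanishes on a spanning tree. Indeed, otherwise the edges on which it vanishes do not connect all the vertices of $Y$, and we can perturb it in both directions by the coboundary of a component. Since $\lambda$ lies in the polyhedron,
\[
\lambda=\sum_T a_T[\lambda]^T+\tau ,
\]
where the sum is a convex combination of non-negative cochains and $\tau$ is a non-negative coboundary. Put $\sigma_i=D^{-1}\sum_Ta_T\xi_i^T$, and then add $\tau/\ell_1$ to $\sigma_1$. Each $\sigma_i$ is non-negative and represents $\xi_i/D$, and $\sum_i\ell_i\sigma_i=\lambda$.
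\end{proof}

\begin{proof}[Proof of Proposition \ref{periodic}]
If $g=0$, then $\overline Y$ is a tree and $Y\to\overline Y$ is itself elementary. So assume that $g\neq0$. We start with the data $(\sigma,\ell)$ of Lemma \ref{cone} and modify them. The following conditions will hold throughout:
\begin{itemize}
\item each $\sigma(e)$ is non-negative and nonzero;
\item the $\ell_i$ are positive multiples of $g$, and $\ell\cdot\sigma(e)\equiv\lambda(e)\pmod g$;
\item the vectors $D\sigma(\gamma_j)$ are small integer vectors.
\end{itemize}

\emph{The model.} With such data we associate a complex $Y(\sigma)$. Its graph is that of $Y$, with $d$ new loops $c_{i,v}$ at each vertex $v$. We let $\sigma(c_{i,v})$ be the $i$-th standard basis vector. An edge $e$ that starts at $v$, old or new, is labelled by the prefix of $z_v^\infty$ of length $\ell\cdot\sigma(e)$. The relators are:
\begin{itemize}
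\item $c_{i,v}e=ec_{i,w}$ for each edge $e$ of $T_0$, from $v$ to $w$;
\item the commutators of the $l+d$ closed paths $\gamma_j$ and $c_{i,v_0}$;
\item the products of powers of these paths that are given by a small basis of the kernel of $\sigma:\Z^{l+d}\to D^{-1}\Z^d$.
\end{itemize}
Thus $\sigma$ embeds $\pi_1(Y(\sigma))$ in $D^{-1}\Z^d$, and two paths with the same ends are homotopic if and only if $\sigma$ agrees on them. Every relator has signed length zero, so we have a labelling. The complex depends only on the vectors $\sigma(\gamma_j)$, and it is small.

The inclusion $Y\to Y(\sigma)$ is elementary. Indeed, the relators of $Y$ become null-homotopic, and by Lemma \ref{cone}(2) the loop $c_{i,v}$ is homotopic to a small closed path of $Y$ in the class $c_i$.

\emph{Subtraction.} If $e$ is an edge of $Y$ that starts at $v$, and $\sigma_i(e)>1$, we may decrease $\sigma_i(e)$ by one. The map $e\mapsto c_{i,v}e$ from the old model to the new one preserves $\sigma$ and labels. It is elementary provided that both models are small.

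We perform all possible subtractions, in the following order. For each integer $1\le j<\sigma_i(e)$, schedule a subtraction for $(e,i)$ at time $j/\sigma_i(e)$, and break ties arbitrarily. At time $s\in[0,1]$, the current value for $(e,i)$ differs from $(1-s)\sigma_i(e)$ by at most one. So the current vector of $\gamma_j$ differs from $(1-s)\sigma(\gamma_j)$ by $O(n)$ in each coordinate, and all the models are small. At the end, $\sigma(e)\in[0,1]^d$ for every $e$.

\emph{Euclid's algorithm.} Suppose that $d\ge2$, and number the loops so that $\ell_1\ge\ell_2$. If $\ell_1>\ell_2$, send each $c_{1,v}$ to $c_{2,v}c_{1,v}$ and replace $\ell_1$ by $\ell_1-\ell_2$. If $\ell_1=\ell_2$, send each $c_{1,v}$ to $c_{2,v}$. In both cases fix the other edges, and replace $\sigma_2(e)$ by $\sigma_1(e)+\sigma_2(e)$ on the edges of $Y$. In the second case, also delete the first coordinate.

This map preserves labels, and it transforms $\sigma$ by an integral linear map. Hence it sends relators to null-homotopic paths. Condition (a) is immediate, so it is elementary. Now $\sigma(e)\in[0,2]^d$, and subtractions bring it back to $[0,1]^d$. These bounds keep the models small however often we repeat the step. The sum of the $\ell_i$ decreases, so we eventually reach $d=1$.

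\emph{The last map.} When $d=1$, every edge has length at most $\ell_1$. The signed lengths of closed paths still form the group $g\Z$, and they lie in $\ell_1D^{-1}\Z$. Hence $\ell_1\le Dg$.

Send each vertex to its image in $\overline Y$, and each edge to the directed path of the same length. The congruences modulo $g$ show that the endpoints agree. Each edge winds at most $D$ times, so the map is small. The winding numbers of $c_{1,v_0}$ and the $\gamma_j$ are small and have greatest common divisor one. So some small closed path winds exactly once. Correcting paths in $T_0$ by small powers of it gives (a) and (b).

Finally, let $\lambda(e)\le2R$. In a model, the image of $e$ consists of $e$ and of loops of length at least $R$, so it has at most two edges. In $\overline Y$ it winds at most twice, since $g\ge R$.
\end{proof}

We can now remove the assumption on long tails.

\begin{proposition}\label{long}
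From an $R$-stage with $R\ge1$, finitely many moves lead to a state that satisfies the hypotheses of Lemma \ref{short}.
\end{proposition}

\begin{proof}
Let $\Gamma$ be the graph of the stage. The \emph{head} of a long tail is the part that precedes its last $2R$ positions. For a position $e$ in a head, $w(e)$ starts with $z^2$, where $z$ is a primitive word of length $R$. We call $z$ the phase of $e$. The theorem of Fine and Wilf says that a word of length at least $p+q$ with periods $p$ and $q$ has period $\gcd(p,q)$. It gives $\per(z^2)=R$. Hence:
\begin{equation}\label{phase}
\text{positions in heads that have the same phase are $\approx_{R-1}$-equivalent.}
\end{equation}
Positions in heads with the same image in $\Gamma$ have the same phase, by $R$-coherence.

For each band with long tails, mark and identify the terminal vertices of its two heads. Replace its relator by two relators, one for the heads and one for the last $2R$ positions. This is an elementary map. The resulting complex $K^*$ still has $O(n)$ edges and $O(n)$ relators of length $O(n)$.

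Let $Y$ be the graph formed by the edges of $K^*$ that lie in heads, in which each vertex is split according to phase. That is, an edge with phase $z$ that starts at $v$ now starts at $(v,z)$, and it ends at a vertex whose second coordinate is the appropriate rotation of $z$. The relators for the heads are closed paths in $Y$. With these relators, the components of $Y$ are periodic complexes. The complex $K^*$ is obtained from them by the operations in Lemma \ref{glue}.

The other relators of $K^*$ cross only those edges of $Y$ that have length at most $2R$. Indeed, a longer edge of $Y$ has least period $R$, whereas each of the remaining tails has least period less than $R$ or length at most $2R$. So by Proposition \ref{periodic} these relators stay small while we pass from a component of $Y$ to its arc or circle. By Lemma \ref{glue}, we can do this inside the ambient complex, one component after another. The components have no edges in common, so each edge is replaced for only one of them.

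At the level of letters, we end with a quotient $\Gamma'$ of $\Gamma$ in which the two heads of each band coincide. The same quotient is obtained by first folding these heads together in $\Gamma$, which identifies their terminal vertices, and then making the remaining folds of $Y$. Thus $\Gamma'$ is obtained from $\Gamma$ by folds. These folds identify only edges with equal phases, so $\Gamma'$ is $(R-1)$-coherent by \eqref{phase}. Each long tail has been replaced by its last $2R$ positions. After unmarking the superfluous vertices we have the complex of the required state.
\end{proof}

Lemma \ref{bands}, followed by Proposition \ref{long} and Lemma \ref{short} at each scale, proves Proposition \ref{key}. The polynomial bounds do not accumulate, since every scale starts from the complex of a stage.

\section{An exact Makanin--Razborov diagram}

\begin{theorem}\label{diagram}
There are a polynomial $q$ and an algorithm that works in polynomial space with the following property. Given a presentation of length $n$ of a pair $(S,G)$, the algorithm outputs a directed graph $\D$ with at most $2^{q(n)}$ vertices and arrows, which does not depend on $k$, such that:
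\begin{enumerate}
\item Each vertex $v$ carries a complex $K_v$ and each arrow carries a positive map, and these are described by at most $q(n)$ bits. The initial vertex carries $K_0$. The terminal vertices are those whose complexes have no relators.
\item The pair homomorphisms of $(S,G)$ are exactly the compositions
\[
\theta\circ f_m\circ\dots\circ f_1 ,
\]
where $f_1,\dots,f_m$ is a path from the initial vertex to a terminal vertex, and $\theta$ assigns arbitrary elements of $FS_k$ to the edges of the terminal complex.
\item Every closed path at a vertex $v$ induces an automorphism of $G(K_v)$, which acts trivially on $H_1(G(K_v);\Z/6)$.
\end{enumerate}
\end{theorem}

\begin{proof}
Fix a polynomial $B(n)$ that bounds the encodings of all the complexes, maps and sections in Proposition \ref{key}, with vertices and edges named by integers. A vertex of $\D$ is a complex $K$ with an encoding of size at most $B(n)$, together with an $r$-tuple of elements of $H_1(K;\Z/6)=H_1(G(K);\Z/6)$. The initial vertex is $K_0$ with the classes of $s_1,\dots,s_r$. An arrow is a positive map with a section, both of size at most $B(n)$, that carries the first tuple to the second. We keep only the vertices that lie on paths from the initial vertex to a terminal one. If there are none, $\D$ is empty.

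A composition as in (2) sends each $s_i$ to the label of a nonempty directed path, so it is a pair homomorphism. The converse is Proposition \ref{key}.

A closed path at $v$ induces a surjective endomorphism of $G(K_v)$. By Malcev's theorems this group is residually finite and hence Hopfian, so the endomorphism is an automorphism. It fixes the tuple at $v$. The tuple generates $H_1(K_v;\Z/6)$, because $v$ can be reached from the initial vertex. This proves (3).

It remains to recognize arrows in polynomial space. The combinatorial and homological conditions are checked directly. The others say that certain small closed paths are trivial in $G(K')$, where $K'$ is the target. These paths are the images of the relators and the paths that compare the section with the generators. Introduce a matrix unknown in $\SL$ for each edge and for each entry of the straight-line programs. Non-triviality of a path becomes the solvability of a system of polynomially many quadratic equations and one inequation. This can be decided in polynomial space, as can the existential theory of the reals \cite{Ca}. Finally, by Savitch's theorem, reachability among the $2^{\mathrm{poly}(n)}$ vertices can be decided in polynomial space.
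\end{proof}

We have not tried to optimize $q$. As a description of a language, the automaton of \cite{CDE}, of size $2^{O(n\log n)}$, is smaller. What is new in Theorem \ref{diagram} is that the arrows are epimorphisms of groups and the closed paths are automorphisms.

\section{Limit groups along the diagram}

Following Guba \cite{Gu}, we study homomorphisms to $F_k$ as points of a representation variety. Embed $F_k$ in the kernel of $SL_2(\Z)\to SL_2(\Z/6)$. This kernel contains the free group generated by the two elementary matrices with entry 6. The Zariski closure of $FS_k$ is a subgroup that is not virtually solvable, so it is $\SL$. An epimorphism $f:G\to G'$ induces a closed embedding $f^*:\Hom(G',\SL)\to\Hom(G,\SL)$.

The next lemma is the reason for recording homology. Similar $p$-adic arguments bound the periods of subvarieties in \cite{BGT}, and there are analogous aperiodicity theorems for automorphisms that are trivial on homology modulo 3; see \cite{Gue}.

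\begin{lemma}\label{padic}
Let $G$ be finitely generated, let $\cH\subset\Hom(G,F_k)$, and let $V$ be the Zariski closure of $\cH$ in $\Hom(G,\SL)$. Let $\alpha\in\Aut(G)$ act trivially on $H_1(G;\Z/6)$, and suppose that $\alpha^*\cH\subset\cH$. Then $\alpha^*$ maps each irreducible component of $V$ onto itself.
\end{lemma}

\begin{proof}
The closed sets $(\alpha^*)^jV$ decrease, so they stabilize, and hence $\alpha^*V=V$. Thus $\alpha^*$ permutes the components. Let $X$ be one of them. Every component is the closure of the integer points of $\cH$ that it contains. So there are $h\in\cH\cap X$ and an integer polynomial $\phi$ that vanishes on the other components and satisfies $\phi(h)\ne0$.

Let $p\in\{2,3\}$, and choose $m$ such that $p^m$ does not divide $\phi(h)$. The kernel $P$ of $SL_2(\Z/p^m)\to SL_2(\Z/p)$ is a finite $p$-group. So is the quotient $Q$ of $G$ by the intersection of the kernels of all homomorphisms $G\to P$. The automorphism that $\alpha$ induces on $Q$ is trivial on the Frattini quotient. By Burnside's theorem, its order is a power $p^j$.

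The reduction of $h$ modulo $p^m$ factors through $Q$. Therefore $h\alpha^{p^j}\equiv h\pmod{p^m}$, and $\phi(h\alpha^{p^j})\neq0$. It follows that $(\alpha^*)^{p^j}X=X$. The length of the orbit of $X$ thus divides both a power of 2 and a power of 3.
\end{proof}

Let $\omega$ be a path in $\D$ with no repeated vertex, from the initial vertex to a terminal vertex with graph $\Theta$. Let $\D_\omega$ consist of the strongly connected components of $\D$ that meet $\omega$, and of the arrows of $\omega$ that join different components. We call these arrows \emph{bridges}. There are finitely many $\omega$. By erasing closed subpaths, we see that every path from the initial vertex to a terminal one lies in some $\D_\omega$ and ends where $\omega$ ends.

For a vertex $v$ of $\D_\omega$, let $\cH_v$ be the set of homomorphisms $\theta\circ f:G(K_v)\to F_k$, where $f$ is a path in $\D_\omega$ from $v$ to the end of $\omega$, and $\theta$ is a labelling of $\Theta$. Let $V_v$ be the Zariski closure of $\cH_v$, and put
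\[
L_v=G(K_v)\Big/\bigcap_{h\in\cH_v}\ker h .
\]

\begin{proposition}\label{limit}
\begin{enumerate}
\item Each $V_v$ is irreducible. If $f:u\to v$ is an arrow of $\D_\omega$, then $f^*V_v\subset V_u$, with equality if $f$ is not a bridge.
\item Every finite subset of $L_v\setminus\{1\}$ is disjoint from the kernel of some $h\in\cH_v$. In particular, $L_v$ is a limit group. At the end of $\omega$, we have $L_v=\pi_1(\Theta)$.
\item Each arrow $u\to v$ induces an epimorphism $L_u\to L_v$. If it is not an isomorphism, then the arrow is a bridge and $\dim V_v<\dim V_u$.
\end{enumerate}
\end{proposition}

\begin{proof}
We treat the components from the last one to the first. Let $w$ be the last vertex of $\omega$ in the current component. Let $Z$ be the closure of those elements of $\cH_w$ that start with the next bridge or, in the last component, of the labellings of $\Theta$. In the first case $Z$ is irreducible by induction. In the second case it is all of $\Hom(\pi_1(\Theta),\SL)$, because $FS_k$ is Zariski dense.

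The variety $V_w$ is the closure of the union of the sets $\alpha^*Z$, over the closed paths $\alpha$ at $w$. Some component of $V_w$ contains $Z$. By Lemma \ref{padic} and Theorem \ref{diagram}(3), it contains every $\alpha^*Z$. So $V_w$ is irreducible.

The inclusion in (1) holds by definition. If $f:u\to v$ is not a bridge, choose a path $f'$ from $v$ to $u$. By Lemma \ref{padic}, $V_u=f^*f'^*V_u\subset f^*V_v$. Hence all the varieties in the component are isomorphic to $V_w$, which proves (1).

A nontrivial element of $L_v$ is killed only on a proper closed subset of $V_v$. Finitely many such subsets cannot contain the dense set $\cH_v$, and (2) follows. Finally, $L_v$ is the quotient of $G(K_v)$ by the elements that are trivial on all of $V_v$. So $f^*V_v=V_u$ implies that $L_u\to L_v$ is an isomorphism, and (3) follows from (1).
\end{proof}

\section{A canonical collection of resolutions}

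A subset of a group is \emph{rational} if it is the set of products along the paths between two given vertices of a finite directed graph whose arrows are labelled by elements of the group. We can now prove our version of \cite[Theorem 9.10]{Se2}.

\begin{theorem}\label{main}
Let $(S,G)$ be a pair, where $S$ is generated by $r$ elements. There is a finite collection of resolutions
\[
(S,G)\xrightarrow{\eta_0}(S_1,L_1)\xrightarrow{\eta_1}\cdots\xrightarrow{\eta_{t-1}}(S_t,L_t),
\]
each equipped with rational subsets $1\in\M_i\subset\Aut(L_i)$ and a finite directed graph $\Theta$ with $L_t=\pi_1(\Theta)$, such that:
\begin{enumerate}
\item The $L_i$ are limit groups, and the $\eta_i$ are quotient maps of pairs. The maps $\eta_1,\dots,\eta_{t-1}$ are proper, and $t\le3r-2$.
\item For all $\mu_j\in\M_j$, every labelling $\theta$ of $\Theta$ and every $i$, the map
\[
h_i=\theta\,\mu_t\,\eta_{t-1}\,\mu_{t-1}\cdots\eta_i\,\mu_i
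\]
is a pair homomorphism of $(S_i,L_i)$.
\item Every pair homomorphism of $(S,G)$ has the form $h_1\eta_0$ for one of the resolutions.
\item Each resolution has a generic sequence. That is, there is a sequence of tuples $(\theta,\mu_t,\dots,\mu_1)$ such that, for every $i$, each nontrivial element of $L_i$ is killed by only finitely many of the corresponding maps $h_i$.
\item The collection is canonical: an isomorphism of pairs carries the resolutions of one pair onto those of the other, together with the sets $\M_i$ and the graphs $\Theta$.
\end{enumerate}
\end{theorem}

\begin{proof}
If there are no pair homomorphisms, we take the empty collection. Otherwise we first choose a canonical presentation. Let $\overline S$ be the image of $S$ in $\overline G$. The length of the image under a pair homomorphism is a positive additive function on $\overline S$. Hence the set $X$ of elements of $\overline S$ that are not products of two elements of $\overline S$ generates $\overline S$. It is contained in every generating set, so $|X|\le r$.

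Let $K^N$ be the rose on $X$, with all the reduced words of length at most $N$ that are trivial in $\overline G$ as relators. By Hilbert's basis theorem, $\pi_1(K^N)$ and $\overline G$ have the same representations in $\SL$ for large $N$, and then $G(K^N)=\overline G$. Take the least such $N$. For each numbering of $X$, list the relators lexicographically and form the diagram $\D$ of Theorem \ref{diagram}. We associate a resolution with each numbering and each path $\omega$ as in Section 6. No further choices are involved, which gives (5).

Cut $\D_\omega$ along the bridges that induce proper epimorphisms. This leaves consecutive \emph{blocks}, within which all arrows induce isomorphisms of limit groups. Let $\omega_i$ be the part of $\omega$ in the $i$-th block, and let $u_i$ and $w_i$ be its first and last vertices. Put $L_i=L_{u_i}$ and
\[
\M_i=\{\omega_i^{-1}\circ f\ :\ f\text{ is a path from $u_i$ to $w_i$ in the block}\}\subset\Aut(L_i).
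\]
If we identify all the groups in the block with $L_i$, using $\omega_i$ for $L_{w_i}$, then the arrows become automorphisms of $L_i$. So $\M_i$ is rational. Let $\eta_0$ be the natural map, and let $\eta_i$ be $\omega_i$ followed by the next bridge. Use $\omega_t$ to identify $L_t$ with $\pi_1(\Theta)$, and let $S_i$ be the image of $S$.

The maps $h_i$ in (2) are precisely the elements of $\cH_{u_i}$. Every element of $S_i$ is represented by a nonempty directed closed path in $K_{u_i}$, which gives (2). Part (3) follows from Theorem \ref{diagram}(2). By Proposition \ref{limit},
\[
3r\ge\dim V_{u_1}>\dots>\dim V_{u_t}\ge3 ,
\]
and (1) follows.

For (4), it suffices to find one tuple that works for given finite sets $E_i\subset L_i\setminus\{1\}$. By Proposition \ref{limit}(2), some $h_1$ kills no element of $E_1$. Keep its factor $\mu_1$, and add the set $\eta_1\mu_1(E_1)$, which does not contain 1, to $E_2$. Choose $\mu_2$ in the same way, and continue. At the last level, keep both $\mu_t$ and $\theta$.
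\end{proof}

Given a finite presentation, the diagrams in this proof are computable. Indeed, the word problem in $\overline G$ is decided as in Section 5. One pair homomorphism bounds the lengths of the factorizations of the generators, so $X$ can be found. We then increase $N$ until the given relators, rewritten in terms of $X$, hold in $G(K^N)$.

The automorphisms can be confined to any subgroups of finite index.

\begin{proposition}\label{modular}
Consider one of the resolutions above, and subgroups $\Delta_i\le\Aut(L_i)$ of finite index. The resolution can be replaced by finitely many resolutions with the same limit groups, such that $\M_i\subset\Delta_i$ and properties \textup{(1)--(4)} still hold.
\end{proposition}

\begin{proof}
We may assume that $\Delta_i$ is normal. Replace $\D_\omega$ by the finite graph in which a vertex of the $i$-th block also records the class modulo $\Delta_i$ of the automorphism that has been read since $u_i$. Repeat the construction for this graph. Its bridges lie over the old bridges, since a power of any closed path has trivial class. Paths through a block with the same ends now have the same class. So it suffices to show that the varieties $V_v$, and hence the groups and the blocks, do not change.

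We argue by induction, as in Proposition \ref{limit}. The monoid $M$ of closed paths at $w$ is replaced by the kernel $M'$ of a homomorphism from $M$ to a finite group. Let $V'\subset V_w$ be the new variety. There are finitely many $\beta_j\in M$ such that for every $\alpha\in M$ some $\alpha\circ\beta_j$ lies in $M'$. Then $V_w$ is covered by the closed sets $(\beta_j^*)^{-1}V'$. Since it is irreducible, $V_w=\beta_j^*V_w\subset V'$ for some $j$.
\end{proof}

For a freely indecomposable limit group $L$, the modular group of the JSJ decomposition has finite index in $\Aut(L)$. This holds for all one-ended toral relatively hyperbolic groups \cite{GL}, and limit groups are toral relatively hyperbolic \cite{Da}. So at freely indecomposable levels, modular automorphisms suffice.

\medskip
The results extend to systems with coefficients. Suppose that some of the generators must be mapped to prescribed distinct letters. In every complex in Proposition \ref{key}, the image of such a generator is a directed closed path whose label is one letter, so it is a single loop. We let the vertices of $\D$ record these loops, keep only the arrows that respect them, and use only terminal labellings that give them their prescribed letters. In Section 6 the closure of the set of terminal labellings is still irreducible. These labellings still separate the elements of $\pi_1(\Theta)$, because retractions onto $F_k$ separate the elements of a free product of $F_k$ with a free group. With coefficients, $\dim V_{u_1}\le 3r-3$ and $\dim V_{u_t}\ge0$, so the bound on $t$ is unchanged. The rest of the proofs is the same, with isomorphisms of pairs required to fix the coefficients.

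Two questions remain open here. First, although the resolutions are encoded by a computable graph, we do not know how to compute finite presentations of the groups $L_v$, or to decide which bridges induce proper quotients. Second, counting the paths $\omega$ gives only a doubly exponential bound on the number of resolutions. At least exponentially many can be needed. With a coefficient $a$, the system $x=a^m$, $y_iz_i=x$ for $1\le i\le m$ has length $O(m)$ and $(m-1)^m$ solutions, and a resolution with a generic sequence accounts for only one of them. We do not know whether singly exponentially many resolutions always suffice.

\end{document}
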